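\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\D{\mathcal D}
\def\E{\mathcal E}\def\F{\mathcal F}\def\K{\mathcal K}\def\cO{\mathcal O}
\def\cS{\mathcal S}\def\U{\mathcal U}\def\X{\mathcal X}
\def\kk{\mathbf k}\def\QQ{\mathbb Q}\def\FF{\mathbb F}
\def\op{\mathrm{op}}\def\el{\mathrm{el}}\def\inert{\mathrm{int}}
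\def\PrL{\mathrm{Pr}^{\mathrm L}}

\title{Convergence of Postnikov towers for coherent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz and Prasma showed that a Segal group action is truncated level by level and is the limit of its Postnikov tower. We determine exactly how far this theorem extends when the group is replaced by a polynomial monad, with any space of colours and any spaces as arities. Truncation is levelwise if and only if the arities are discrete. Whitehead's theorem, convergence of Postnikov towers and Postnikov completeness are all equivalent to one numerical condition on the cohomological dimensions of the arities over the prime fields. We also extend the theorem to actions of groupoids and categories, and to other Segal objects, in any Postnikov complete $\infty$-topos, with an optimal connectivity estimate. Finally, we give a necessary and sufficient condition for convergence in an integral model category with combinatorial base and fibres.
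\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simplicial group acting on a space $X$. A basic way to analyse such an action is to approximate it by actions with finitely many non-trivial homotopy groups. Since both $G$ and $X$ have to be approximated, this calls for a homotopy theory in which the group may vary. In \cite{HP2}, Harpaz and Prasma build such a theory by applying their \textbf{integral model structure} \cite{HP1} to \textbf{Segal group actions}. They prove that its intrinsic $n$-truncation functor is the truncation $\tau_n$ of spaces applied in each simplicial degree, and that the resulting Postnikov towers converge.

Many structures other than groups act coherently on spaces. The picture stays the same as long as all operations are defined on Cartesian products. See \cite[\S5.5.8]{HTT} for finitary algebraic theories, \cite{Bal,BP} for infinitary Malcev theories, and \cite{HNP} for algebras over operads. These results rest on the fact that $\tau_n$ commutes with products. It does not commute with fibre products or with homotopy fixed points. If an operation is defined on such a limit, then killing a class of degree $n+1$ in its input may kill a class of lower degree in its output, and this loss can be passed on to further operations. For higher categories one can use instead a tower adapted to the categorical dimension, as in \cite{HNP,GH}. Here we study the intrinsic tower.

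Our main result settles the convergence problem for the actions of all \textbf{polynomial monads} in the sense of Gepner, Haugseng and Kock \cite{GHK}. These include groups, $\infty$-categories and $\infty$-operads, but the arity of an operation may now be any space. To each colour $i$ we attach its \textbf{depth}
$$ \delta(i)=\sup\big(\cd_\kk A_1+\dots+\cd_\kk A_r\big). $$
Here $\kk$ runs over the prime fields, $\cd_\kk$ is cohomological dimension, and $A_1,\dots,A_r$ are components of arities along a chain of operations ending at $i$. We prove in Theorem~\ref{t:main} that the $\infty$-category of actions is Postnikov complete if all depths are finite, and that otherwise even Whitehead's theorem fails. Truncation is levelwise precisely when all depths vanish, which is the situation of \cite{HP2}. The criterion is arithmetic: in Example~\ref{e:primes} convergence depends only on the multiplicities in a given sequence of primes.

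We also extend the theorem of \cite{HP2} within the language of Segal conditions, using the algebraic patterns of Chu and Haugseng \cite{CH}. If a pattern carries a \textbf{weight} $w$, then in any $\infty$-topos the $n$-truncation map of a Segal object is $(n-w)$-connected at each level, and Postnikov completeness is inherited from the $\infty$-topos (Theorem~\ref{t:segal}). Group actions have weight $0$, actions of groupoids and categories have weight $1$, and Segal $\Theta$-spaces have unbounded weights. The estimate is attained for every value of $w$. In this setting we prove only that a weight is sufficient for convergence.

Finally, \cite[\S4]{HP2} describes truncations in a general integral model category but does not address convergence there. We give an exact criterion (Theorem~\ref{t:integral}). For families which preserve sifted colimits it reduces to convergence in the base and in the fibres (Theorem~\ref{t:sifted}). Our main theorem shows that this reduction is false for general families, even those which preserve filtered colimits (Example~\ref{e:counter}).

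\section{Preliminaries}

We work with $\infty$-categories, and $\cS$ denotes that of spaces. A map is \textbf{$n$-connected} if its fibres are. In an $\infty$-topos this means $(n+1)$-connective in the sense of \cite{HTT}. The condition is empty for $n\le-2$.

\subsection{Postnikov towers}

Let $\C$ be an $\infty$-category with limits whose subcategories $\tau_n\C$ of $n$-truncated objects are reflective, and put $\widehat\C=\lim_n\tau_n\C$. The functor $\C\to\widehat\C$ has a right adjoint, which sends a tower to its limit.

\begin{define}
We say that \textbf{Whitehead's theorem holds} in $\C$ if $\C\to\widehat\C$ is conservative. We say that \textbf{Postnikov towers converge} if it is fully faithful, i.e., if $Z\simeq\lim_n\tau_nZ$ for all $Z$. We say that $\C$ is \textbf{Postnikov complete} if it is an equivalence.
\end{define}

\begin{lem}\label{l:transfer}
Let $U:\C\to\X$ be a conservative, limit preserving functor from a presentable $\infty$-category to an $\infty$-topos. Suppose there is a $c\ge0$ such that, for all large $n$ and all maps $f$ in $\C$:
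\begin{enumerate}
\item[(a)] if $f$ is a $\tau_n$-equivalence then $Uf$ is a $\tau_{n-c}$-equivalence;
\item[(b)] if $Uf$ is a $\tau_n$-equivalence then $f$ is a $\tau_{n-c}$-equivalence.
\end{enumerate}
Then the Postnikov tower of $Z\in\C$ converges if and only if that of $UZ$ does, and $\C$ is Postnikov complete if $\X$ is.
\end{lem}
\begin{proof}
Let $(Z_n)\in\widehat\C$. By (a), for fixed $m$ the tower $\tau_mUZ_n$ is eventually constant. Its value $Y_m$ defines an object $(Y_m)\in\widehat\X$. Since each $UZ_n$ is truncated,
$$ U\lim_nZ_n\simeq\lim_n\lim_m\tau_mUZ_n\simeq\lim_mY_m. $$
If $Z_n=\tau_nZ$ then $Y_m=\tau_mUZ$, which gives the first claim. If $\X$ is Postnikov complete, the formula shows that $U\lim_kZ_k\to UZ_n$ is a $\tau_m$-equivalence for $n\gg m$. By (b) we get $\tau_l\lim_kZ_k\simeq Z_l$ for every $l$. So both the unit and the counit of $\C\rightleftarrows\widehat\C$ are equivalences.
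\end{proof}

\begin{lem}\label{l:reduce}
Let $R_c:\C\to\C_c$ be a jointly conservative family of limit preserving left adjoints between presentable $\infty$-categories. Then each $R_c$ commutes with truncations. The Postnikov tower of $Z$ converges if and only if those of all the $R_cZ$ do, and $\C$ is Postnikov complete if all the $\C_c$ are.
\end{lem}
\begin{proof}
The first claim is \cite[5.5.6.28]{HTT}. It follows that $R_c$ preserves the unit and the counit of $\C\rightleftarrows\widehat\C$.
\end{proof}

\subsection{Spaces of sections}

A \textbf{family} over a space $A$ is a functor $K$ defined on $A$, and $\Gamma(A,K)$ denotes its limit. For a prime field $\kk$, let $\cd_\kk A$ be the supremum of those $m$ such that $H^m(A;M)\ne0$ for some local system $M$ of $\kk$-vector spaces. We abbreviate the subscript $\FF_p$ to $p$. The following standard fact is obtained by taking sections of the fibrewise Postnikov tower.

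\begin{lem}\label{l:obstruction}
Let $K$ be a family over $A$ of $l$-connected spectra, or of $l$-connected spaces with $l\ge1$. If $H^k(A;\pi_tK)=0$ for all $k>d$ and all $t$, then $\Gamma(A,K)$ is $(l-d)$-connected. If moreover $K$ is pointed and $l\ge d$, then $\pi_{l+1-d}\Gamma(A,K)\cong H^d(A;\pi_{l+1}K)$.
\end{lem}

\begin{lem}\label{l:fracture}
Suppose that $\cd_\kk A\le c$ for all prime fields $\kk$. Let $E$ be a family of $r$-connected spectra over $A$, and suppose that for each prime $p$ the family $E/p$ is $s_p$-connected, where $s_p>r$. Then:
\begin{enumerate}
\item $\Gamma(A,E)/p$ is $(s_p-\cd_pA)$-connected.
\item $\Gamma(A,E)$ is $t$-connected if $t\le r-\cd_\QQ A$ and $t\le s_p-\cd_pA$ for all $p$.
\end{enumerate}
In particular, $H^k(A;M)=0$ for $k>c+1$ and every local system $M$ of abelian groups.
\end{lem}
\begin{proof}
The homotopy groups of $E/p$ are extensions of local systems of $\FF_p$-vector spaces, so (1) follows from Lemma~\ref{l:obstruction}.

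For (2), note that if $G/p$ is $s$-connected then so is the completion $G^\wedge_p=\lim_kG/p^k$. Indeed, all terms of this tower are $s$-connected and its maps are onto on $\pi_{s+1}$. Now consider the fibre sequence
$$ E'\longrightarrow E\longrightarrow\prod_pE^\wedge_p, $$
in which $E'$ is the spectrum of maps from the rational sphere to $E$. The last term is $(r+1)$-connected, so $E'$ is rational and $r$-connected. Hence $\Gamma(A,E')$ is $(r-\cd_\QQ A)$-connected. By (1), $\Gamma(A,E^\wedge_p)=\Gamma(A,E)^\wedge_p$ is $(s_p-\cd_pA)$-connected. This proves (2). For the last claim take $E=HM$, $r=-2$ and $s_p=-1$.
\end{proof}

\subsection{Polynomial monads}

Let $I$ be a space, whose points we call \textbf{colours}. We identify $\cS^I$ with $\cS_{/I}$. A \textbf{polynomial monad} on $\cS^I$ (see \cite{GHK}) is a monad of the form
$$ TX(i)=\colim_{a\in\mathrm{Op}(i)}\Gamma(A_a,X) $$
for which the naturality squares of the unit and the multiplication are Cartesian. Here $\mathrm{Op}(i)$ is a small space of \textbf{operations} with output $i$, and the \textbf{arity} $A_a$ is a space over $I$. The functor $T$ preserves pullbacks. For a map $X\to X'$, the fibre of $TX\to TX'$ over $(a,\varphi)$ is $\Gamma(A_a,\varphi^*X)$.

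An \textbf{action} of $T$ is a $T$-algebra. The $\infty$-category $\Alg(T)$ is presentable (see \cite{CH}). The forgetful functor $U$ is conservative and preserves limits, so $Z$ is $n$-truncated if and only if every $Z(i)$ is. Each operation gives a map $a_Z:\Gamma(A_a,Z)\to Z(i)$, natural in $Z$. We write $TX$ also for the free algebra on $X$.

\begin{lem}\label{l:lift}
Let $L$ be a localization of $\cS^I$. If $T$ takes every unit map $X\to LX$ to an $L$-equivalence, then the algebras with $L$-local underlying object form a reflective subcategory of $\Alg(T)$, and the reflection is given by $L$ on underlying objects. This subcategory is the $\infty$-category of algebras for the induced monad $LT$ on the local objects.
\end{lem}
\begin{proof}
By two-out-of-three, $T$ preserves $L$-equivalences. The endofunctors with this property form a monoidal $\infty$-category whose action on $\cS^I$ is compatible with $L$. Now apply \cite[2.2.1.9]{HA} and pass to $T$-modules.
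\end{proof}

\section{Postnikov towers in integral model categories}

Consider a proper relative functor from a combinatorial model category to combinatorial model categories. By \cite[\S3]{HP1}, its integral model structure presents the Grothendieck construction of the underlying functor of $\infty$-categories. We therefore fix a presentable $\infty$-category $\B$ and a functor $\F:\B\to\PrL$, and put $\E=\int_\B\F$. In \S\ref{ss:criterion} we characterize convergence in $\E$, and in \S\ref{ss:sifted} we simplify the criterion when $\F$ preserves sifted colimits.

\subsection{A criterion for convergence}\label{ss:criterion}

The fibre of $\Map((A',X'),(A,X))\to\Map(A',A)$ over $f$ is $\Map(f_!X',X)$. As shown in \cite[\S4]{HP2}, this implies that $(A,X)$ is $n$-truncated if and only if $A$ and $X$ are, and that
$$ \tau_n(A,X)=(\tau_nA,\tau_n\eta_!X),\qquad\text{where }\eta:A\to\tau_nA. $$

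\begin{thm}\label{t:integral}
Postnikov towers converge in $\E$ (resp.\ $\E$ is Postnikov complete) if and only if the following two conditions hold:
\begin{enumerate}
\item The same is true of $\B$, and of $\F(A)$ for every truncated $A$.
\item For every $A$, the functor $\F(A)\to\lim_n\F(\tau_nA)$ is fully faithful (resp.\ an equivalence).
\end{enumerate}
\end{thm}
\begin{proof}
The projection $\tau_n\E\to\tau_n\B$ is a coCartesian fibration with transport functors $\tau_nf_!$, and truncation preserves coCartesian edges. Hence $\E\to\widehat\E$ is a map of coCartesian fibrations over $\B\to\widehat\B$. On fibres it is given by
$$ \psi_A:\F(A)\longrightarrow\lim_n\tau_n\F(\tau_nA)\simeq\lim_{m,n}\tau_m\F(\tau_nA). $$
The initial objects of the fibres exhibit $\B\to\widehat\B$ as a retract of $\E\to\widehat\E$. By the description of mapping spaces above, $\E\to\widehat\E$ is therefore fully faithful (resp.\ an equivalence) if and only if $\B\to\widehat\B$ and all the $\psi_A$ are. For truncated $A$, the functor $\psi_A$ is $\F(A)\to\widehat{\F(A)}$. For general $A$ it is the composite
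$$ \F(A)\longrightarrow\lim_n\F(\tau_nA)\longrightarrow\lim_n\widehat{\F(\tau_nA)}. $$
Under (1) the second arrow is fully faithful (resp.\ an equivalence), and the theorem follows.
\end{proof}

\subsection{Families which preserve sifted colimits}\label{ss:sifted}

\begin{lem}\label{l:sifted}
Let $\D$ be a cocomplete $\infty$-category with $n$-truncated mapping spaces, $n\ge0$. A functor $G:\B\to\D$ which preserves sifted colimits inverts all $\tau_n$-equivalences.
\end{lem}
\begin{proof}
Consider the maps $f$ such that $G(f\sqcup C)$ is an equivalence for every $C\in\B$. This class satisfies two-out-of-three. It is closed under finite coproducts and sifted colimits of arrows, hence under all colimits of arrows. It is thus strongly saturated, and by \cite[5.5.4.15]{HTT} it suffices to show that it contains the maps $S^{n+1}\otimes A\to A$.

Let $S_\bullet=\Delta^{n+1}/\partial\Delta^{n+1}$, which has a single simplex in each degree $\le n$. For $D\in\D$ put $Y^\bullet=\Map(G((S_\bullet\otimes A)\sqcup C),D)$. Then
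$$ \Tot Y=\Map(G((S^{n+1}\otimes A)\sqcup C),D),\qquad\Tot_nY=\Map(G(A\sqcup C),D). $$
The non-empty fibres of $\Tot_kY\to\Tot_{k-1}Y$ are $k$-fold loop spaces of $n$-truncated spaces. Hence $\Tot Y\to\Tot_nY$ is an inclusion of components. The map $S^{n+1}\to*$ induces a section of it, which is therefore an equivalence.
\end{proof}

\begin{thm}\label{t:sifted}
Suppose that $\F$ preserves sifted colimits. Then $\tau_m\F(A)\simeq\tau_m\F(\tau_nA)$ for $n>m$. The Postnikov tower of $(A,X)$ converges if and only if those of $A\in\B$ and $X\in\F(A)$ do. Moreover, $\E$ is Postnikov complete if and only if $\B$ and all the $\F(A)$ are.
\end{thm}
\begin{proof}
The functor $\tau_m$ is the reflection of $\PrL$ onto the presentable $\infty$-categories in which every object is $m$-truncated \cite[5.5.6.22]{HTT}. Mapping spaces between these are $(m+1)$-truncated. The first claim follows by applying Lemma~\ref{l:sifted} to $\tau_m\F$. It identifies $\psi_A$ with $\F(A)\to\widehat{\F(A)}$ for every $A$, so the last claim follows from the proof of Theorem~\ref{t:integral}.

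The tower of $(A,X)$ converges if and only if $\E\to\widehat\E$ is an equivalence on $\Map((A',X'),(A,X))$ for all $(A',X')$. For $X'$ initial this says that the tower of $A$ converges. Given that, the condition on the fibres over $\Map(A',A)$ says that the tower of $X$ converges.
\end{proof}

\begin{example}
For any presentable $\C$, the theorem applies to $J\mapsto\Fun(J,\C)$ on small $\infty$-categories and to $G\mapsto\C^{BG}$ on groups. So the tower of an action of $G$ on $X\in\C$ converges exactly when that of $X$ does. The bound $n>m$ is optimal, since $S^{m+1}$ carries non-trivial families of $m$-truncated spaces.
\end{example}

\section{Truncation theory for Segal objects}

We now turn to Segal conditions which involve fibre products. We introduce weights in \S\ref{ss:weights}, and show in \S\ref{ss:segal} that they control truncation.

\subsection{Weighted patterns}\label{ss:weights}

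An \textbf{algebraic pattern} \cite[\S2]{CH} is a small $\infty$-category $\cO$ with a factorization system, in which every map is an \textbf{inert} map followed by an \textbf{active} one, together with a full subcategory $\cO^\el$ of \textbf{elementary} objects in the inert subcategory $\cO^\inert$. Let $\X$ be an $\infty$-topos. A functor $Z:\cO\to\X$ is a \textbf{Segal object} if $Z|\cO^\inert$ is right Kan extended from $\cO^\el$, i.e., if $Z(O)\simeq\lim_{E\in\cO^\el_{O/}}Z(E)$. The Segal objects form an accessible localization $\Seg_\cO(\X)$ of $\Fun(\cO,\X)$. In particular, a Segal object is $n$-truncated if and only if all its values are.

\begin{define}
A \textbf{weight} on $\cO$, relative to $\X$, is a function $w$ from the objects of $\cO$ to the non-negative integers such that:
\begin{enumerate}
\item[(W1)] $w(O')\le w(O)$ whenever there is an inert map $O\to O'$ or an active map $O'\to O$.
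\item[(W2)] For every $n$, if a map in $\Fun(\cO^\el,\X)$ is $(n-w(E))$-connected at every $E$, then its limit over $\cO^\el_{O/}$ is $(n-w(O))$-connected for every $O$.
\end{enumerate}
\end{define}

A map $X\times_BY\to X'\times_{B'}Y'$ is $k$-connected if $X\to X'$ and $Y\to Y'$ are $k$-connected and $B\to B'$ is $(k+1)$-connected. Indeed, it is a composite of base changes of the first two maps and of the diagonal of the third. Repeated use of this fact verifies (W2), for every $\X$, in the examples below.

\begin{example}\label{e:actions}
Let $\cO=[1]\times\Delta^\op$, with objects $x_n=(0,[n])$ and $a_n=(1,[n])$. A functor on $\cO$ is a map $X_\bullet\to A_\bullet$. Consider a morphism of $\cO$ given by $\varphi:[m]\to[n]$. If its target is $a_m$, call it inert when $\varphi$ is the inclusion of an interval. If its target is $x_m$, call it inert when $\varphi$ is the inclusion of an initial interval. The active maps are those $a_n\to a_m$ for which $\varphi$ preserves both endpoints and those $x_n\to x_m$ for which $\varphi(m)=n$.

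If the elementary objects are $x_0,a_1,a_0$, then the Segal objects are the actions of category objects:
$$ A_n\simeq A_1\times_{A_0}\dots\times_{A_0}A_1,\qquad X_n\simeq X_0\times_{A_0}A_n. $$
A weight is given by $w(a_0)=0$ and $w=1$ elsewhere. If the elementary objects are only $x_0,a_1$, we obtain Segal monoid actions, and $w=0$ is a weight.
\end{example}

\begin{example}\label{e:higher}
The following patterns from \cite{CH} carry weights. For $k$-uple Segal objects, take $w([n_1],\dots,[n_k])=\#\{s:n_s>0\}$. For dendroidal Segal objects, take $w=0$ on the trivial tree and $w=1$ elsewhere. For Segal $\Theta_k$-objects with $k\le\infty$, take the dimension of a pasting diagram.
\end{example}

\subsection{Truncation and convergence}\label{ss:segal}

\begin{thm}\label{t:segal}
Let $w$ be a weight on $\cO$ relative to $\X$, and let $Z\in\Seg_\cO(\X)$.
\begin{enumerate}
\item The map $Z(O)\to(\tau_nZ)(O)$ is $(n-w(O))$-connected. In particular, it is an $n$-truncation if $w(O)=0$.
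\item The Postnikov tower of $Z$ converges if and only if that of every $Z(O)$ does.
\item If $\X$ is Postnikov complete, then so is $\Seg_\cO(\X)$.
\end{enumerate}
\end{thm}
\begin{proof}
We use a factorization system modelled on the homotopy $(m,k)$-categories studied in \cite{HNP}. Fix $n$. For $J=\cO,\cO^\inert$ or $\cO^\el$, call a map in $\Fun(J,\X)$ a \textbf{left map} if it is $(n-w(O))$-connected at every $O\in J$. The left maps form a saturated class and span a presentable subcategory of the arrow category. They are hence the left class of a factorization system \cite[5.5.5.7]{HTT}. Since they include the $n$-connected maps, every right map is $n$-truncated.

Let $u:\cO^\inert\to\cO$ and $v:\cO^\el\to\cO^\inert$ be the inclusions. The restrictions $u^*$ and $v^*$ preserve left maps, so $v_*$ preserves right maps. By (W2), $v_*$ also preserves left maps. By factorization, the space of active maps $O'\to O$ is reflective, hence cofinal, in $\cO^\inert\times_\cO\cO_{/O}$. Thus $(u_!Y)(O)$ is the colimit of $Y(O')$ over this space. By (W1), $u_!$ preserves left maps, and so $u^*$ preserves right maps.

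Let $Z\to Z'\to\tau_nZ$ be the factorization in $\Fun(\cO,\X)$. Both $u^*$ and $v_*$ preserve factorizations, and $u^*Z\to u^*\tau_nZ$ lies in the image of $v_*$. Hence so does $u^*Z'$, i.e., $Z'$ is a Segal object. It is also $n$-truncated. The universal property of $\tau_nZ$ now exhibits $Z\to\tau_nZ$ as a retract of the left map $Z\to Z'$. This proves (1).

If $w$ is bounded, then (2) and (3) follow from Lemma~\ref{l:transfer} applied to $\Seg_\cO(\X)\to\Fun(\cO,\X)$. Condition (a) holds by (1), and condition (b) holds because this functor is fully faithful and preserves truncated objects.

In general, let $r:\cO_c\subseteq\cO$ be the full subcategory on the objects of weight $\le c$. By (W1) it is a weighted pattern, and $r^*$ preserves Segal objects. We claim that $r_*$ does too. By factorization and (W1), the inert maps are coreflective among all maps from a given $O$ to objects of $\cO_c$. Therefore $(r_*Y)|\cO^\inert$ is the right Kan extension of $Y|\cO_c^\inert$. If $Y$ is a Segal object, this is right Kan extended from $\cO_c^\el$, and hence from $\cO^\el$. So $r^*:\Seg_\cO(\X)\to\Seg_{\cO_c}(\X)$ is a limit preserving left adjoint, and Lemma~\ref{l:reduce} completes the proof.
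\end{proof}

Segal group actions are singled out among Segal monoid actions by requiring that some further maps into finite products be equivalences. These requirements are stable under limits and under levelwise truncation. So the case $w=0$, $\X=\cS$ recovers the truncation and convergence theorems of \cite[\S5]{HP2}. For positive weights the loss in (1) does occur.

\begin{pro}
For all $n\ge k\ge1$ there is a $k$-uple Segal space $Z$ such that $Z\to\tau_nZ$ is not $(n-k+1)$-connected at the object $([1],\dots,[1])$, which has weight $k$.
\end{pro}
\begin{proof}
For a finite set $J$, let $C(J)$ be the cofibre of $J_+\to S^0$. Put
$$ Z([n_1],\dots,[n_k])=\coprod_{J_s\subseteq[n_s]}\Map_*\big(C(J_1)\wedge\dots\wedge C(J_k),S^{n+1}\big), $$
where simplicial operators act by taking preimages of the $J_s$. The Segal conditions hold because $C(J)$ is the iterated pushout of the $C(J\cap\{t-1,t\})$ along the $C(J\cap\{t\})$.

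The summand of $Z([2],\dots,[2])$ with all $J_s=\{0,2\}$ is $\Omega^kS^{n+1}$, and composition maps it by an equivalence onto a summand of $Z([1],\dots,[1])$. It is the limit of a Segal diagram whose entry at the central vertex is $S^{n+1}$ and whose other entries are contractible. The $n$-truncation of this diagram is terminal. Any map from $Z$ to an $n$-truncated Segal object is therefore null on both summands, although $\pi_{n+1-k}\Omega^kS^{n+1}\ne0$.
\end{proof}

\section{Truncation theory for actions of polynomial monads}

We fix a polynomial monad $T$ on $\cS^I$. The main theorem is stated in \S\ref{ss:depth}, and its positive part is proved in \S\ref{ss:finite}. In \S\ref{ss:universe} we construct the action which is used in \S\ref{ss:failure} to prove the negative part.

\subsection{The depth of a colour}\label{ss:depth}

\begin{define}
A \textbf{step} from $j$ to $j'$ consists of an operation $a$ with output $j'$, a component $A$ of $A_a$, and a point $e\in A$ of colour $j$. A \textbf{chain} ending at $i=i_0$ is a sequence of steps $A_1,\dots,A_r$, where $A_s$ goes from $i_s$ to $i_{s-1}$. For a prime field $\kk$, let $\delta_\kk(i)$ be the supremum of $\sum_s\cd_\kk A_s$ over these chains. The \textbf{depth} of $i$ is $\delta(i)=\sup_\kk\delta_\kk(i)$.
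\end{define}

The unit of $T$ gives a contractible step from $i$ to itself, so chains always exist. For every step $A$ from $j$ to $i$ we have
\begin{equation}\label{e:step}
\delta_\kk(i)\ge\delta_\kk(j)+\cd_\kk A.
\end{equation}

\begin{thm}\label{t:main}
Let $T$ be a polynomial monad on $\cS^I$, where $I$ is any space.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item Every colour has finite depth.
\item $\Alg(T)$ is Postnikov complete.
\item Postnikov towers converge in $\Alg(T)$.
\item Whitehead's theorem holds in $\Alg(T)$.
\end{enumerate}
\item Let $\delta(i)<\infty$ and $n\ge5\delta(i)+3$. For every algebra $Z$, the map $Z(i)\to(\tau_nZ)(i)$ is a $\tau_{n-2\delta(i)-1}$-equivalence. For some algebra $Z$ it is not injective on $\pi_{n+1-\delta(i)}$.
\item The forgetful functor commutes with every $\tau_n$ if and only if all arities are discrete.
\end{enumerate}
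\end{thm}

Note that a connected, non-contractible space $A$ has $\cd_\kk A\ge1$ for some $\kk$. Indeed, either $A$ has a covering with non-trivial cyclic fundamental group, or $A$ is simply connected and not acyclic. In both cases some covering has cohomology in a positive degree over a prime field, and this is cohomology of $A$ with local coefficients. If $I$ is connected, any step can be repeated indefinitely. The theorem then takes the following form.

\begin{cor}
If $I$ is connected, then Postnikov towers converge in $\Alg(T)$ if and only if all arities are discrete.
\end{cor}

\begin{example}\label{e:primes}
Let $p_1,p_2,\dots$ be primes, and let $M_k=S^2\cup_{p_k}e^3$. Sequences of spaces $X_0,X_1,\dots$ equipped with maps $\Map(M_k,X_k)\to X_{k-1}$ are the algebras of a polynomial monad with arities $M_{i+1}\times\dots\times M_j$. Here
$$ \delta(i)=3\sup_p\#\{k>i:p_k=p\}. $$
So Postnikov towers converge if and only if the multiplicities of the primes in the sequence are bounded.
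\end{example}

\begin{example}\label{e:counter}
Let $P(A)=\coprod_{k\ge1}\Map(S^k,A)$, and define $\F:\cS\to\PrL$ by $\F(A)=\cS_{P(A)/}$. The base and all fibres are Postnikov complete, and $\F$ preserves filtered colimits. It is presented by the family of coslice model categories of simplicial sets under $P(\mathrm{Ex}^\infty A)$. This family is proper and relative, since $P\circ\mathrm{Ex}^\infty$ preserves monomorphisms and weak equivalences. However, $\int\F=\Alg(T)$ for $T(A,X)=(A,X\sqcup P(A))$, and the second colour has infinite depth. So Whitehead's theorem fails in this integral model category.
\end{example}

\subsection{Convergence in finite depth}\label{ss:finite}

The functor $T$ need not preserve $\tau_n$-equivalences. We replace $\tau_n$ by a localization which truncates at a different level for each colour and each prime.

Assume for now that $\delta(i)\le c$ for all $i$, and let $n\ge5c+3$. Put
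$$ n'=n-2c-1,\qquad r(i)=n-c-1-\delta_\QQ(i),\qquad s_p(i)=n-\delta_p(i), $$
so that $2\le n'\le r(i)<s_p(i)\le n$. Let $\A_i$ be the class of $r(i)$-connected spaces $F$ such that $\widetilde H_k(F;\FF_p)=0$ for all primes $p$ and all $k\le s_p(i)$. Let $L_i$ be the nullification with respect to the countable complexes in $\A_i$. Since $S^{n+1}\in\A_i$, every $L_i$-local space is $n$-truncated. Since the members of $\A_i$ are $n'$-connected, every $n'$-truncated space is $L_i$-local.

\begin{lem}\label{l:null}
A map whose fibres lie in $\A_i$ is an $L_i$-equivalence. The fibres of $X\to L_iX$ lie in $\A_i$ for every $X$.
\end{lem}
\begin{proof}
Let $F\in\A_i$. Any countable subcomplex of $F$ lies in a countable subcomplex in which the homotopy and homology classes excluded by the definition of $\A_i$ die. Iterating countably often, we see that $F$ is a filtered union of countable members of $\A_i$. Hence $L_iF\simeq*$. A map with fibres in $\A_i$ is a colimit of such maps $F\to*$, which proves the first claim.

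A fibre $F$ of a nullification map $X\to L_iX$ satisfies $L_iF\simeq*$, by \cite[1.H.2]{Far}. All $r(i)$-truncated spaces are local, and so is $K(\FF_p,k)$ for $k\le s_p(i)$. Mapping $F$ into these spaces shows that $F\in\A_i$.
\end{proof}

\begin{lem}\label{l:closed}
Let $a$ be an operation with output $i$, and let $F$ be a family over $A_a$ whose value at each point of colour $j$ lies in $\A_j$. Then $\Gamma(A_a,F)\in\A_i$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:fracture}, $A_a$ has no cohomology with local coefficients above degree $c+1$. By Lemma~\ref{l:obstruction} we may choose a section of $F$. Let $E=\Sigma^\infty F$, formed fibrewise, and let $G=\Gamma(A_a,E)$.

Over a component $A$ of colour $j$, the family $E$ is $r(j)$-connected, and $E/p$ is $s_p(j)$-connected by the Hurewicz theorem. By \eqref{e:step},
$$ r(j)-\cd_\QQ A\ge r(i),\qquad s_p(j)-\cd_pA\ge s_p(i)>r(i). $$
Apply Lemma~\ref{l:fracture} and take the product over all components. We find that $G$ is $r(i)$-connected and that $G/p$ is $s_p(i)$-connected. The map $\Sigma^\infty\Omega^\infty G\to G$ is an isomorphism on mod $p$ homology in degrees $\le2n'$, and $2n'\ge n$. Hence $\Omega^\infty G\in\A_i$.

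By the Freudenthal theorem, $F\to\Omega^\infty E$ is $2n'$-connected. By Lemma~\ref{l:obstruction}, $\Gamma(A_a,F)\to\Omega^\infty G$ is then $(2n'-c-1)$-connected. Since $2n'-c-1\ge n$, it follows that $\Gamma(A_a,F)\in\A_i$.
\end{proof}

\begin{pro}\label{p:positive}
The implication (a)$\Rightarrow$(b) in Theorem~\ref{t:main}(1) and the first assertion of Theorem~\ref{t:main}(2) hold.
\end{pro}
\begin{proof}
Suppose first that all depths are at most $c$, and let $n\ge5c+3$. The $L_i$ define a localization $L$ of $\cS^I$. By Lemmas~\ref{l:null} and~\ref{l:closed}, the fibres of $TX(i)\to TLX(i)$ lie in $\A_i$, so $TX\to TLX$ is an $L$-equivalence. By Lemma~\ref{l:lift}, $L$ lifts to $\Alg(T)$. In both $\cS^I$ and $\Alg(T)$, every $\tau_n$-equivalence is an $L$-equivalence and every $L$-equivalence is a $\tau_{n'}$-equivalence. Moreover, $U$ preserves and reflects $L$-equivalences. So the hypotheses of Lemma~\ref{l:transfer} hold with the constant $2c+1$. Thus $\Alg(T)$ is Postnikov complete, and $UZ\to U\tau_nZ$ is a $\tau_{n-2c-1}$-equivalence.

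In general, let $I_c\subseteq I$ be the union of the components of depth $\le c$. By \eqref{e:step}, the arity of an operation with output in $I_c$ lies over $I_c$. So Lemma~\ref{l:lift} applies to the restriction $\cS^I\to\cS^{I_c}$. The induced monad $T_c$ is polynomial and has the same depths as $T$ on $I_c$, and $\Alg(T)\to\Alg(T_c)$ is a limit preserving left adjoint. It therefore commutes with truncations, and taking $c=\delta(i)$ gives the first assertion of (2). If all depths are finite, these functors are jointly conservative, and Lemma~\ref{l:reduce} gives (b).
\end{proof}

\subsection{An action on the universe}\label{ss:universe}

Let $\mu$ be an infinite cardinal such that every arity has a model with at most $\mu$ simplices. Let $\U$ be the $\infty$-groupoid of spaces which have a model with at most $2^\mu$ simplices. Since $(2^\mu)^\mu=2^\mu$, these spaces are closed under the functors $\Gamma(A_a,-)$.

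\begin{pro}\label{p:universe}
There is a $T$-algebra $Z$ whose underlying family is constant with value $\U$, and for which $a_Z:\Map(A_a,\U)\to\U$ is the map $F\mapsto\Gamma(A_a,F)$.
\end{pro}
\begin{proof}
We first define $Z$ as a presheaf on free algebras. Let $X\in\cS^I$. Since the unit of $T$ is Cartesian, for $F,F'$ over $X$ we have
$$ \Map_{\Alg(T)_{/TX}}(TF,TF')\simeq\Map_{/X}(F,X\times_{TX}TF')\simeq\Map_{/X}(F,F'). $$
So the families over the total space of $X$ form a full subcategory of $\Alg(T)_{/TX}$. Given an algebra map $TX'\to TX$, put $F'=X'\times_{TX}TF$. Since $T$ preserves pullbacks and its multiplication is Cartesian,
$$ TF'\simeq TX'\times_{TTX}TTF\simeq TX'\times_{TX}TF. $$
If $F\to X$ has fibres in $\U$, then so do $TF\to TX$ and $F'\to X'$. Thus the objects $TF\to TX$, for $F$ with fibres in $\U$, are stable under pullback along all maps of free algebras. Their $\infty$-groupoids define a presheaf $\Phi$ on free algebras, with $\Phi(TX)\simeq\Map_{\cS^I}(X,\U)$ naturally in $X$.

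To represent $\Phi$ we use the argument of the nerve theorem (cf.\ \cite{Web,CH}). Choose a regular cardinal $\lambda$ such that all arities are $\lambda$-compact. Let $\K\subseteq\cS^I$ consist of the $\lambda$-compact objects, let $\K_T\subseteq\Alg(T)$ consist of the free algebras on them, and let $h:\K\to\K_T$ be the free functor. Let $\nu$ and $\nu_T$ be the restricted Yoneda functors to presheaves on $\K$ and $\K_T$. Then $\nu$ is fully faithful, $h^*$ is conservative and preserves colimits, and $h^*\nu_T=\nu U$. The map $h_!\nu X\to\nu_TTX$ is an equivalence for $X\in\K$, and hence for all $X$, since both sides preserve $\lambda$-filtered colimits. By adjunction, $\nu_T$ is then fully faithful on free algebras.

Restrict $\Phi$ to $\K_T$. As $h^*\Phi=\nu\U$, the bar resolution $(h_!h^*)^{\bullet+1}\Phi$ has the form $\nu_TZ_\bullet$ for a simplicial object $Z_\bullet$ of free algebras. The resolution splits after applying $h^*$, so $UZ_\bullet$ is split with colimit $\U$. The colimit $Z=|Z_\bullet|$ is therefore preserved by $\nu U$, and hence by $\nu_T$. This gives $\nu_TZ\simeq\Phi$.

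Finally, $a_Z$ is obtained by applying $\Phi$ to the map $T\{i\}\to TA_a$ which picks out $(a,\mathrm{id})$. It sends $F$ to the fibre of $TF\to TA_a$ over that point, which is $\Gamma(A_a,F)$.
\end{proof}

\subsection{Failure of Whitehead's theorem in infinite depth}\label{ss:failure}

We follow the classes killed by $Z\to\tau_nZ$ along a chain, and show that their degree drops by $\cd_\kk A$ at each step $A$.

A \textbf{marking} of a chain $A_1,\dots,A_r$ consists of a prime field $\kk$, local systems $M_s$ of $\kk$-vector spaces, and integers $m_s$ with $H^{m_s}(A_s;M_s)\ne0$, such that $m_s=\cd_\kk A_s$ for $s<r$. Its \textbf{length} is $\sum_sm_s$. The supremum of the lengths of the marked chains ending at $i$ is $\delta(i)$, since a chain can be cut off at the least $s$ with $\cd_\kk A_s=\infty$. Fix a colour $i$ and countably many marked chains which realize this supremum. Choose $\mu$ as in \S\ref{ss:universe}, large enough to bound the cardinalities of their coefficient groups, and let $Z$ be the algebra of Proposition~\ref{p:universe}.

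We need a point of $\U$ at which all these chains can be compared, and we obtain it by an Eilenberg swindle. Let $W_\kk$ be the $H\kk$-module whose homotopy group in every integer degree has dimension $2^\mu$. It is unique up to equivalence. Put
$$ W=\prod_\kk W_\kk,\qquad y=\Omega\Omega^\infty W\in\U. $$
For a spectrum $E$ with $\Omega^\infty E\in\U$, let $\theta_E:\Omega^\infty E\to\U$ be the map $x\mapsto\Path(0,x)$. It is natural in equivalences of spectra. For a family $V$ of such spectra over $A_a$, sections commute with path spaces, and so
\begin{equation}\label{e:theta}
a_Z\circ\Gamma(A_a,\theta_V)\simeq\theta_{\Gamma(A_a,V)}.
\end{equation}
Write $\theta=\theta_W$. The map $\Omega\theta:y\to\Aut(y)$ is the translation action, which is split by evaluation at the constant loop. Hence $\theta$ is injective on $\pi_q$ for $q\ge1$.

Fix $n\ge0$, and let $\rho:Z\to Y=\tau_nZ$ be the truncation map. Given $\kk$, let $P^q$ be the Moore space $M(\kk,q)$ for $q\ge2$, and let $P^1=S^1$. Recall that if $\pi_qX$ is a $\kk$-vector space, then each of its elements is in the image of some pointed map $P^q\to X$.

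\begin{define}
The degree $q\ge1$ is \textbf{killed at $j$} (over $\kk$) if there is a pointed map $\varphi:P^q\to\Omega^\infty W_\kk$, non-zero on $\pi_q$, such that the composite
$$ P^q\xrightarrow{\ \varphi\ }\Omega^\infty W_\kk\longrightarrow\Omega^\infty W\xrightarrow{\ \theta\ }Z(j)\xrightarrow{\ \rho\ }Y(j) $$
is null-homotopic.
\end{define}

\begin{lem}\label{l:drop}
Let $(a,A,e)$ be a step from $j$ to $j'$. Let $M$ be a local system on $A$ of $\kk$-vector spaces of cardinality $\le\mu$ with $H^m(A;M)\ne0$, and let $q>m$. Assume one of the following:
\begin{enumerate}
\item[(a)] $q>n$;
\item[(b)] $q\ge2$, the degree $q$ is killed at $j$, and $m=\cd_\kk A$.
\end{enumerate}
Then $q-m$ is killed at $j'$.
\end{lem}
\begin{proof}
Extend $M$ by zero to $A_a$, and consider the family $V=W\oplus\Sigma^qHM$ with its factor $V_\kk=W_\kk\oplus\Sigma^qHM$. Each value of $V_\kk$ contains $W_\kk$ as a retract and has homotopy groups of cardinality $\le2^\mu$. The same holds for $\Gamma(A_a,V_\kk)$. All these modules are thus equivalent to $W_\kk$. Arguing in the same way for the other factors, we can identify $V_e$ and $\Gamma(A_a,V)$ with $W$, factor by factor.

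We shall construct a family $K$ of pointed spaces over $A$ and a pointed map $g:K\to\Omega^\infty V_\kk|_A$ with two properties:
\begin{enumerate}
\item[(i)] The map of families $\rho\theta_Vg:K\to Y|_A$ factors through the terminal family.
\item[(ii)] The group $\pi_{q-m}\Gamma(A,K)$ is a $\kk$-vector space, and $g$ followed by the projection to $\Sigma^qHM$ maps it onto $H^m(A;M)$.
\end{enumerate}
This will suffice. Extend $K$ by a point over the other components of $A_a$. By (ii), there is a map $P^{q-m}\to\Gamma(A_a,K)$ whose composite to $\Omega^\infty\Gamma(A_a,V_\kk)\simeq\Omega^\infty W_\kk$ is non-zero on $\pi_{q-m}$. Its further composite to $Y(j')$ is null by (i) and \eqref{e:theta}, since $\rho$ commutes with the operation $a$.

In case (a), let $K=K(M,q)$ and let $g$ be the inclusion. Then (ii) is clear, and (i) holds because $K$ is $n$-connected and $Y$ is $n$-truncated.

In case (b), let $\varphi$ witness that $q$ is killed at $j$. The automorphisms of $W_\kk$ act transitively on the non-zero elements of $\pi_qW_\kk$. By the naturality of $\theta$, composing $\varphi$ with such an automorphism does not change the free homotopy class of its composite to $Z(j)$. A pointed map which is freely null-homotopic is null as a pointed map. We thus obtain a wedge $K_0$ of copies of $P^q$ and a map $K_0\to\Omega^\infty(V_\kk)_e$ which is onto on $\pi_q$ and whose composite to $Y(j)$ is null as a pointed map.

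Let $K$ be the pointed left Kan extension of $K_0$ along $e:*\to A$, so that $K_x=\Path(e,x)_+\wedge K_0$, and let $g$ be the adjoint map. Point $Y|_A$ by the image of the zero section of $\Omega^\infty V$. Then (i) holds by adjunction.

Each $K_x$ is $(q-1)$-connected, and its reduced integral homology groups are $\kk$-vector spaces. So $\pi_qK$ is a local system of $\kk$-vector spaces. By Serre's theory of classes \cite{Ser}, each $\pi_tK$ is rational if $\kk=\QQ$, and is annihilated by a power of $p$ if $\kk=\FF_p$. In either case it is a finite extension of local systems of $\kk$-vector spaces, so $H^k(A;\pi_tK)=0$ for $k>m$. Lemma~\ref{l:obstruction} gives
$$ \pi_{q-m}\Gamma(A,K)\cong H^m(A;\pi_qK). $$
The map $\pi_qK\to M$ is onto, and $H^m(A;-)$ is right exact on local systems of $\kk$-vector spaces because $m=\cd_\kk A$. This proves (ii).
\end{proof}

In degree $1$ we need a different argument, which uses the non-linear automorphisms of $y$. Let $\Lambda=\pi_0y$, an infinite group. Since $y$ is a loop space, we may fix an equivalence $y\simeq\Lambda\times y_0$ with $y_0$ connected. Then
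$$ \pi_1(\U,y)=\pi_0\Aut(y)=H^\Lambda\rtimes\mathrm{Sym}(\Lambda),\qquad H=\pi_0\Aut(y_0). $$
Fix five elements of $\Lambda$, and let $\mathfrak A_5\subseteq\mathrm{Sym}(\Lambda)$ be their alternating group. Let $N_j$ be the kernel of $\pi_1(\U,y)\to\pi_1Y(j)$. Call the colour $j$ \textbf{collapsed} if $\mathfrak A_5\subseteq N_j$.

Let $Q$ be the punctured Poincar\'e homology sphere. It is acyclic, and its fundamental group maps onto $\mathfrak A_5$. Let $\chi:Q\to B\mathfrak A_5\to\U$ classify the resulting action on $y$. Since $Q$ is acyclic, for every space $X$ the map
\begin{equation}\label{e:acyclic}
X\longrightarrow\Map(Q,X)
\end{equation}
is the inclusion of the components consisting of maps which are trivial on $\pi_1$ (see \cite{HH}).

\begin{lem}\label{l:collapse}
If the degree $1$ is killed at $j$, then $j$ is collapsed. If $j$ is collapsed and there is a step from $j$ to $j'$, then $j'$ is collapsed.
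\end{lem}
\begin{proof}
We first show that $j$ is collapsed whenever $N_j$ contains an element $t$ for which there are $u,v\in\Lambda$ with $u,v,tu,tv$ distinct. Let $b$ be the transposition $(u\,v)$. Then $(tbt^{-1})b\in N_j$, and $tbt^{-1}$ is an involution which interchanges the components $tu,tv$ and is the identity on all others. Conjugation by a suitable element of $H^\Lambda$ supported at $tv$ fixes $b$ and turns $tbt^{-1}$ into the transposition $(tu\ tv)$. So the normal subgroup $N_j$ contains a product of two disjoint transpositions. All such products are conjugate, and hence $N_j\supseteq\mathfrak A_5$.

If the degree $1$ is killed at $j$, then $N_j$ contains the translation by a non-zero element of $\Lambda$. This acts on $\Lambda$ without fixed points, so the criterion applies.

Now let $j$ be collapsed, and let $(a,A,e)$ be a step from $j$ to $j'$. Let $\xi:Q\to\Map(A_a,\U)$ be given by $\chi$ over $A$ and by the constant map at $y$ over the other components. Its composite with $\rho$ is a section of the family $\Map(Q,Y)$ over $A_a$. This section lies in the subfamily \eqref{e:acyclic} at $e$, and hence over all of $A$. It also does so over the other components. So $Q\to\Gamma(A_a,Y)$ is null, and therefore so is $\rho a_Z\xi:Q\to Y(j')$.

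The map $a_Z\xi$ classifies the action of $\mathfrak A_5$ on the first factor of
$$ \Map(A,y)\times\Map(A_a\setminus A,y)=\Map(A_a,y)\simeq y. $$
An involution in $\mathfrak A_5$ interchanges two pairs of maps which are constant on $A$. Evaluation at $e$ shows that these four maps lie in distinct components. So the criterion applies to $N_{j'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider one of the chosen marked chains and an integer $q_0\ge1$. Put $q_s=q_0+m_1+\dots+m_s$, and suppose that $q_r>n$. By Lemma~\ref{l:drop}(a), $q_{r-1}$ is killed at $i_{r-1}$. We then apply Lemma~\ref{l:drop}(b) for as long as the degree is at least $2$. We conclude that
\begin{equation}\label{e:chain}
q_0\text{ is killed at }i,\quad\text{or else}\quad q_0=1\text{ and }1\text{ is killed at some }i_s.
\end{equation}

(1) The implication (a)$\Rightarrow$(b) is Proposition~\ref{p:positive}, and (b)$\Rightarrow$(c)$\Rightarrow$(d) are formal. Suppose that $\delta(i)=\infty$. For any $n$, take $q_0=1$ and a chosen chain of length $\ge n$. By \eqref{e:chain} and Lemma~\ref{l:collapse}, the colour $i$ is collapsed. Thus the map $\chi:Q\to Z(i)$, which does not depend on $n$, becomes null in $(\tau_nZ)(i)$ for every $n$.

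Place $Q$ and the point over the colour $i$, and let $Z'$ be the pushout of
$$ Z\longleftarrow TQ\longrightarrow T(*) $$
in $\Alg(T)$, where the left map is given by $\chi$. By \eqref{e:acyclic}, for every algebra $X$ the map $\Map(Z',X)\to\Map(Z,X)$ is the inclusion of the components of those $f$ for which $f\chi$ is null. If $X$ is truncated, these are all the components. Hence $Z\to Z'$ is a $\tau_n$-equivalence for every $n$. For $X=Z$ the identity is not in the image, because $\chi$ is non-trivial on $\pi_1$. So $Z\to Z'$ is not an equivalence, and (d) fails.

(2) The first assertion is Proposition~\ref{p:positive}. For the second, take a chosen chain of length $\delta(i)$, and let $q_0=n+1-\delta(i)\ge2$. By \eqref{e:chain}, $q_0$ is killed at $i$. Since $\theta$ is injective on $\pi_{q_0}$, the map $Z(i)\to(\tau_nZ)(i)$ is not.

(3) If all arities are discrete, then $T$ preserves $n$-connected maps, since products of $n$-connected spaces are $n$-connected. So Lemma~\ref{l:lift} applies to $L=\tau_n$. Otherwise some step $A$ has $H^m(A;M)\ne0$ for some $m\ge1$ and some local system $M$ over a prime field, and we may assume that $|M|\le\mu$. Apply Lemma~\ref{l:drop}(a) with $n=m$ and $q=m+1$. It shows that $Z\to\tau_mZ$ is not injective on $\pi_1$ at the output colour, so this truncation is not levelwise.
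\end{proof}

\begin{thebibliography}{HNP}

\bibitem[Bal]{Bal} W.~Balderrama, \emph{Deformations of homotopy theories via algebraic theories}, arXiv:2108.06801.

\bibitem[BP]{BP} W.~Balderrama and P.~Pstr\k{a}gowski, \emph{Unstable synthetic deformations I, II}, arXiv:2601.08802 and arXiv:2601.08812.

\bibitem[CH]{CH} H.~Chu and R.~Haugseng, \emph{Homotopy-coherent algebra via Segal conditions}, Adv. Math. 385 (2021), arXiv:1907.03977.

\bibitem[Far]{Far} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem[GHK]{GHK} D.~Gepner, R.~Haugseng and J.~Kock, \emph{$\infty$-Operads as analytic monads}, Int. Math. Res. Not. (2022), arXiv:1712.06469.

\bibitem[GH]{GH} D.~Gepner and H.~Heine, \emph{Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories}, arXiv:2603.09903.

\bibitem[HNP]{HNP} Y.~Harpaz, J.~Nuiten and M.~Prasma, \emph{On $k$-invariants for $(\infty,n)$-categories}, arXiv:2011.12723.

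\bibitem[HP1]{HP1} Y.~Harpaz and M.~Prasma, \emph{The Grothendieck construction for model categories}, Adv. Math. 281 (2015), arXiv:1404.1852.

\bibitem[HP2]{HP2} Y.~Harpaz and M.~Prasma, \emph{An integral model structure and truncation theory for coherent group actions}, arXiv:1506.04117.

\bibitem[HH]{HH} J.-C.~Hausmann and D.~Husemoller, \emph{Acyclic maps}, Enseign. Math. 25 (1979), 53--75.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953), 258--294.

\bibitem[Web]{Web} M.~Weber, \emph{Familial 2-functors and parametric right adjoints}, Theory Appl. Categ. 18 (2007), 665--732.

\end{thebibliography}

\end{document}
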